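\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Moments of the Riemann zeta-function]{A short proof of the sharp
conditional bound for moments of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann Hypothesis, we give a short proof that the $2k$-th moment
of the Riemann zeta-function is $O_k(T(\log T)^{k^2})$ for every real $k>0$.
This is a theorem of Radziwi\l\l\ for $k<2+\tfrac{2}{11}$ and of Harper in
general. We differentiate a truncated Euler product with respect to its length
and combine the result with Soundararajan's inequality, whose proof is
included. This bounds $|\zeta(\tfrac12+\ii t)|^k$ at every $t\in[T,2T]$ by an
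integral of Dirichlet polynomials of length $T$, and the classical mean value
theorem finishes the argument. No twisted moments, exceptional sets or high
moments of prime sums are needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the order of magnitude of
\[
 M_k(T):=\int_T^{2T}|\zeta(\tfrac12+\ii t)|^{2k}\dd t .
\]
One expects $M_k(T)\sim C_kT(\log T)^{k^2}$ for each $k>0$, with the constant
predicted by Keating and Snaith \cite{KS}. The cases $k=1$ and $k=2$ are
theorems of Hardy and Littlewood \cite{HL} and of Ingham \cite{In}. The lower
bound $M_k(T)\gg_k T(\log T)^{k^2}$ holds for every $k>0$; see \cite{RSlower}
and \cite{HS}.

On the Riemann Hypothesis, Ramachandra and Heath-Brown obtained the matching
upper bound for $k\leqslant2$ (see \cite{HB}), and Heap, Radziwi\l\l\ and
Soundararajan \cite{HRS} later removed the hypothesis in that range. For
larger $k$, again on the Riemann Hypothesis, Soundararajan \cite{So} came
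within a factor $(\log T)^{\varepsilon}$ of the expected order. Radziwi\l\l\
\cite{Ra} reached that order for $k<2+\tfrac{2}{11}$, using the twisted fourth
moment of Hughes and Young \cite{HY}, and Harper \cite{Ha} then reached it for
all $k$. We give a new proof of Radziwi\l\l's theorem. The size of $k$ plays
no role in it, so it proves Harper's theorem as well.

\begin{theorem}\label{main}
Assume the Riemann Hypothesis. For every real $k>0$ and all $T\geqslant2$,
\[
 M_k(T)\ll_k T(\log T)^{k^2}.
\]
\end{theorem}

Like Harper, we start from an inequality of Soundararajan \cite{So}. Put
\begin{equation}\label{defP}
 P_\lambda(s):=\sum_{n\geqslant2}\frac{\Lambda(n)}{n^s\log n}\,
 W\Big(\frac{\lambda\log n}{\log T}\Big),
 \qquad W(v):=e^{-v}\max(1-v,0).
\end{equation}
This is a Dirichlet polynomial of length $T^{1/\lambda}$. The inequality says
that
\begin{equation}\label{sound}
 \big|\zeta(\tfrac12+\ii t)\,e^{-P_\lambda(1/2+\ii t)}\big|\ll e^{\lambda}
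 \qquad(T\leqslant t\leqslant2T,\quad 2\leqslant\lambda\leqslant\log T).
\end{equation}
It follows quickly from the explicit formula, as we recall in Section
\ref{secS}. The difficulty in deducing Theorem \ref{main} is that
$e^{kP_\lambda}$ is an infinite Dirichlet series, which need not be close to a
short truncation at points where $P_\lambda$ is large.

Harper meets this difficulty by cutting the primes into many ranges and
partitioning $[T,2T]$ according to the first range in which a prime sum is
large. On each part he expands the exponentials and estimates high mixed
moments of the prime sums. The squares of primes need a separate argument, and
one of the parts is handled by the moment bound of \cite{So}. The scheme has
since been reorganized and extended, for instance in \cite{Cu}, \cite{Hag} and
\cite{DKM}, and Arguin, Bailey and Roberts \cite{ABR} have derived Theorem
\ref{main} from a sharp large deviation estimate. To our knowledge, every
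earlier proof that covers all $k$ uses such a decomposition.

We use an identity instead. Let $D_\lambda$ be the Dirichlet series of
$e^{kP_\lambda}$ cut off at $n\leqslant\sqrt T$. Then
\[
 \frac{\partial}{\partial\lambda}\big(D_\lambda e^{-kP_\lambda}\big)
 =E_\lambda e^{-kP_\lambda},
\]
where $E_\lambda$ is a Dirichlet polynomial in which all the terms with
$n\leqslant\sqrt T$ have cancelled. When $\lambda=\delta\log T$ with $\delta$
fixed, $P_\lambda$ has bounded length and the cut-off is harmless. Integrating
in $\lambda$ therefore gives, uniformly on the critical line,
\begin{equation}\label{unity}
 1+o(1)=D_2\,e^{-kP_2}+\int_2^{\delta\log T}E_\lambda\,e^{-kP_\lambda}\dd\lambda .
\end{equation}
After multiplication by $|\zeta|^k$, every exponential in \eqref{unity} can be
removed by \eqref{sound}. The outcome is the following pointwise bound.

\begin{proposition}\label{pointwise}
Assume the Riemann Hypothesis. Fix $k>0$ and $0<\delta\leqslant1$. For
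$T\geqslant T_0(k,\delta)$ and $T\leqslant t\leqslant2T$,
\[
 |\zeta(\tfrac12+\ii t)|^k\ll_k|D_2(\tfrac12+\ii t)|
 +\int_2^{\delta\log T}e^{k\lambda}\,|E_\lambda(\tfrac12+\ii t)|\dd\lambda .
\]
\end{proposition}

The polynomial $E_\lambda$ is supported on the integers in $(\sqrt T,T]$ with
no prime factor above $T^{1/\lambda}$. These are rare enough to compensate for
the weight $e^{k\lambda}$, and Theorem \ref{main} follows on taking $L^2$
norms.

Several of the ideas here come from earlier work. The strategy of using
\eqref{sound} for many $\lambda$, and paying for the loss $e^{k\lambda}$ with
a faster decaying factor, belongs to Soundararajan and Harper. Pointwise
bounds for powers of $L$-functions involving Dirichlet polynomials appear in
\cite[Proposition 1]{Ra}, \cite{RStwists} and \cite[Proposition 1]{HRS}. The
identity \eqref{unity} is an instance of variation of constants, and is a
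continuous relative of the Buchstab-type identities of the combinatorial sieve
\cite[Chapter 6]{FI}. Lemma \ref{rankin} is a standard use of Rankin's trick.
The step that we believe to be new is the use of \eqref{unity} in place of the
decomposition of the primes and of $[T,2T]$.

\medskip
\noindent\textbf{Notation.} Throughout, $k>0$ is fixed, $T$ is large and
$s=\sigma+\ii t$. Implied constants may depend on $k$. The numbers $d_k(n)$
are the Dirichlet coefficients of $\zeta(s)^k$. An integer is
\emph{$x$-smooth} if none of its prime factors exceeds $x$.

\section{Key ideas}

Both lemmas of this section are unconditional. For $\lambda\geqslant2$ write
\[
 e^{kP_\lambda(s)}=\sum_{n\geqslant1}\frac{a_\lambda(n)}{n^s},
 \qquad
 D_\lambda(s):=\sum_{n\leqslant\sqrt T}\frac{a_\lambda(n)}{n^s}.
\]
The first series converges absolutely for every $s$, because $P_\lambda$ is a
finite sum. Since $0\leqslant W\leqslant1$, each coefficient of $P_\lambda$
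lies between $0$ and the corresponding coefficient of $\log\zeta$.
Exponentiating, we find that
\begin{equation}\label{abound}
 0\leqslant a_\lambda(n)\leqslant d_k(n),
 \quad\text{and}\quad
 a_\lambda(n)=0\ \text{unless $n$ is $T^{1/\lambda}$-smooth.}
\end{equation}
Each $a_\lambda(n)$ is a polynomial in the coefficients of $P_\lambda$. Thus
$P_\lambda$ and $D_\lambda$ are continuous and piecewise continuously
differentiable in $\lambda$, with corners only where $T^{1/\lambda}$ is a
prime power. We ignore these finitely many values of $\lambda$ when
differentiating.

\begin{lemma}\label{derivative}
For $\lambda\geqslant2$ we have
\[
 \frac{\partial}{\partial\lambda}\big(D_\lambda(s)e^{-kP_\lambda(s)}\big)
 =E_\lambda(s)e^{-kP_\lambda(s)},
 \qquad
 E_\lambda(s)=\sum_{\sqrt T<n\leqslant T}\frac{b_\lambda(n)}{n^s},
\]
where $0\leqslant b_\lambda(n)\leqslant2d_k(n)$, and $b_\lambda(n)=0$ unless
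$n$ is $T^{1/\lambda}$-smooth.
\end{lemma}

\begin{proof}
Since $-W'(v)=(2-v)e^{-v}$ lies in $[0,2]$ for $0<v<1$,
\[
 Q_\lambda(s):=-\frac{\partial P_\lambda(s)}{\partial\lambda}
 =\sum_{\ell\leqslant T^{1/\lambda}}\frac{q_\lambda(\ell)}{\ell^s},
 \qquad 0\leqslant q_\lambda(\ell)\leqslant\frac{2\Lambda(\ell)}{\log T}.
\]
By the product rule, the first identity of the lemma holds with
\[
 E_\lambda:=\frac{\partial D_\lambda}{\partial\lambda}+kQ_\lambda D_\lambda .
\]
This is a Dirichlet polynomial supported on $T^{1/\lambda}$-smooth integers
$n\leqslant T^{1/\lambda}\sqrt T\leqslant T$. Call its coefficients
$b_\lambda(n)$.

If $D_\lambda$ is replaced by the full series $e^{kP_\lambda}$, then the
expression defining $E_\lambda$ vanishes as a formal Dirichlet series. This
replacement does not affect the coefficients with $n\leqslant\sqrt T$, so
$b_\lambda(n)=0$ for such $n$. For $\sqrt T<n\leqslant T$ only
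$kQ_\lambda D_\lambda$ contributes, and \eqref{abound} gives
\[
 0\leqslant b_\lambda(n)
 \leqslant\frac{2k}{\log T}\sum_{\ell m=n}\Lambda(\ell)d_k(m)
 =\frac{2d_k(n)\log n}{\log T}\leqslant2d_k(n).
\]
The equality here comes from comparing coefficients in
$(\zeta^k)'=k(\zeta'/\zeta)\zeta^k$.
\end{proof}

\begin{lemma}\label{rankin}
Fix $A\geqslant1$. Uniformly for $x\geqslant e^{4A}$ and $y\geqslant1$,
\[
 \sum_{\substack{n\geqslant y\\ n\ \text{is $x$-smooth}}}\frac{d_k(n)^2}{n}
 \ll_{k,A}y^{-A/\log x}(\log x)^{k^2}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=A/\log x\leqslant\tfrac14$, and insert the factor
$(n/y)^\alpha\geqslant1$. As $d_k(p^j)=\binom{k+j-1}{j}$ grows at most
polynomially in $j$, the sum is at most
\[
 y^{-\alpha}\prod_{p\leqslant x}
 \Big(1+\frac{k^2p^\alpha}{p}+O(p^{-3/2})\Big)
 \ll y^{-\alpha}\exp\Big(k^2\sum_{p\leqslant x}\frac{p^\alpha}{p}\Big).
\]
For $p\leqslant x$ we have $p^\alpha=1+O_A(\log p/\log x)$. By Mertens'
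estimates the last sum over $p$ is therefore $\log\log x+O_A(1)$.
\end{proof}

\section{The work of Soundararajan}\label{secS}

The next lemma is the inequality \eqref{sound}, and it is our only use of the
Riemann Hypothesis. It is a special case of the main Proposition of \cite{So}.
For completeness we give Soundararajan's proof in this case.

\begin{lemma}\label{soundlemma}
Assume the Riemann Hypothesis. For $T\leqslant t\leqslant2T$ and
$2\leqslant\lambda\leqslant\log T$,
\[
 \log|\zeta(\tfrac12+\ii t)|\leqslant\re P_\lambda(\tfrac12+\ii t)+\lambda+O(1),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
We may suppose that $\zeta(\tfrac12+\ii t)\neq0$. Put $x=T^{1/\lambda}$,
$u=1/\log x=\lambda/\log T\leqslant1$ and $s_0=\tfrac12+u+\ii t$. Let $\rho$
run over the non-trivial zeros. The Hadamard product and Stirling's formula
(see \cite[\S12]{Da}) give, for $\tfrac12\leqslant\sigma\leqslant\tfrac32$,
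\begin{equation}\label{hadamard}
 -\re\frac{\zeta'}{\zeta}(s)=\tfrac12\log T-Z(s)+O(1),
 \qquad Z(s):=\sum_\rho\frac{\sigma-\frac12}{|s-\rho|^2}\geqslant0 .
\end{equation}
Integrating over $\tfrac12\leqslant\sigma\leqslant\tfrac12+u$, we obtain
\begin{equation}\label{shift}
 \log|\zeta(\tfrac12+\ii t)|\leqslant\log|\zeta(s_0)|+\tfrac12\lambda+O(1).
\end{equation}

Next let $\sigma>\tfrac12$. We evaluate
$\frac{1}{2\pi\ii}\int_{(1)}-\frac{\zeta'}{\zeta}(s+w)x^ww^{-2}\dd w$ once
term by term and once by moving the contour to the left. This gives
\[
 \sum_{n\leqslant x}\frac{\Lambda(n)}{n^s}\log\frac xn
 =-\frac{\zeta'}{\zeta}(s)\log x-\Big(\frac{\zeta'}{\zeta}\Big)'(s)
 -\sum_\rho\frac{x^{\rho-s}}{(\rho-s)^2}+O\Big(\frac{x^{1-\sigma}}{T^2}\Big),
\]
where the error term accounts for the pole and the trivial zeros. Multiply by
$u$, take real parts and integrate over $\sigma\geqslant\tfrac12+u$. The left
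side becomes $\re P_\lambda(\tfrac12+\ii t)$. The sum over $\rho$ contributes
in absolute value at most
\[
 u\sum_\rho\frac{1}{|s_0-\rho|^2}\int_{1/2+u}^\infty x^{1/2-\sigma}\dd\sigma
 =\frac{uZ(s_0)}{e}.
\]
Hence, using \eqref{hadamard} at $s_0$,
\begin{align*}
 \log|\zeta(s_0)|
 &\leqslant\re P_\lambda(\tfrac12+\ii t)-u\re\frac{\zeta'}{\zeta}(s_0)
 +\frac{uZ(s_0)}{e}+O(1)\\
 &=\re P_\lambda(\tfrac12+\ii t)+\tfrac12\lambda-(1-e^{-1})uZ(s_0)+O(1).
\end{align*}
Since $Z(s_0)\geqslant0$, this and \eqref{shift} prove the lemma.
\end{proof}

\section{Proof of Theorem \ref{main} (and Proposition \ref{pointwise})}

In this section all Dirichlet polynomials are evaluated at $\tfrac12+\ii t$,
unless another argument is shown.

\begin{proof}[Proof of Proposition \ref{pointwise}]
Let $L=\delta\log T$, and take $T$ so large that $L\geqslant2$. By Lemma
\ref{derivative},
\begin{equation}\label{identity}
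 D_L\,e^{-kP_L}=D_2\,e^{-kP_2}+\int_2^LE_\lambda\,e^{-kP_\lambda}\dd\lambda .
\end{equation}
The weights in $P_L$ are $W(\delta\log n)$, so the polynomial $P_L$ and the
numbers $a_L(n)$ do not depend on $T$. For every real $t$,
\[
 \big|1-D_L\,e^{-kP_L}\big|
 \leqslant e^{kP_L(1/2)}\sum_{n>\sqrt T}\frac{a_L(n)}{\sqrt n}.
\]
The right side is a constant times the tail of a fixed convergent series, so
it is at most $\tfrac12$ for $T\geqslant T_0(k,\delta)$. The left side of
\eqref{identity} then has modulus at least $\tfrac12$. Now multiply
\eqref{identity} by $|\zeta(\tfrac12+\ii t)|^k$ and apply the triangle
inequality. By Lemma \ref{soundlemma},
\[
 |\zeta(\tfrac12+\ii t)|^k\,|e^{-kP_\lambda}|\ll e^{k\lambda}
\]
uniformly for $2\leqslant\lambda\leqslant L$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The claim is trivial for bounded $T$, so let $T$ be large in terms of $k$.
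Write $\|f\|^2=\frac1T\int_T^{2T}|f(t)|^2\dd t$. The mean value theorem for
Dirichlet polynomials \cite{MV} states that, for any complex numbers $c_n$,
\[
 \Big\|\sum_{n\leqslant T}c_nn^{-\ii t}\Big\|^2\ll\sum_{n\leqslant T}|c_n|^2 .
\]
Take $A=4k+4$ and $\delta=1/(4A)$, so that $T^{1/\lambda}\geqslant e^{4A}$
whenever $2\leqslant\lambda\leqslant\delta\log T$. The mean value theorem,
\eqref{abound} and Lemma \ref{rankin} with $x=\sqrt T$ and $y=1$ give
\[
 \|D_2\|^2\ll(\log T)^{k^2}.
\]
In the same way, Lemma \ref{derivative} and Lemma \ref{rankin} with
$x=T^{1/\lambda}$ and $y=\sqrt T$ give
\[
 \|E_\lambda\|^2\ll e^{-A\lambda/2}(\log T)^{k^2}
 =e^{-2(k+1)\lambda}(\log T)^{k^2},
\]
uniformly for $2\leqslant\lambda\leqslant\delta\log T$. By Proposition
\ref{pointwise} and Minkowski's inequality,
\begin{align*}
 \Big(\frac{M_k(T)}{T}\Big)^{1/2}
 &\ll\|D_2\|+\int_2^{\delta\log T}e^{k\lambda}\|E_\lambda\|\dd\lambda\\
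 &\ll(\log T)^{k^2/2}\Big(1+\int_2^\infty e^{-\lambda}\dd\lambda\Big).
\end{align*}
Squaring completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} L.-P. Arguin, E. Bailey and A. Roberts, \emph{Conditional upper
bounds for large deviations and moments of the Riemann zeta function},
arXiv:2604.25579.

\bibitem{Cu} M. J. Curran, \emph{Correlations of the Riemann zeta function},
arXiv:2303.10123.

\bibitem{Da} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed.,
Springer, 2000.

\bibitem{DKM} B. Durkan, N. Karak and K. Mahatab, \emph{Sharp upper bounds for
moments of Dedekind zeta functions}, arXiv:2606.27516.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer.
Math. Soc., 2010.

\bibitem{Hag} M. V. Hagen, \emph{Sharp conditional moment bounds for products
of $L$-functions}, arXiv:2409.19780.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Contributions to the
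theory of the Riemann zeta-function and the theory of the distribution of
primes}, Acta Math. \textbf{41} (1918), 119--196.

\bibitem{Ha} A. J. Harper, \emph{Sharp conditional bounds for moments of the
Riemann zeta function}, arXiv:1305.4618.

\bibitem{HRS} W. Heap, M. Radziwi\l\l\ and K. Soundararajan, \emph{Sharp upper
bounds for fractional moments of the Riemann zeta function}, Q. J. Math.
\textbf{70} (2019), 1387--1396.

\bibitem{HS} W. Heap and K. Soundararajan, \emph{Lower bounds for moments of
zeta and $L$-functions revisited}, Mathematika \textbf{68} (2022), 1--14.

\bibitem{HB} D. R. Heath-Brown, \emph{Fractional moments of the Riemann
zeta-function}, J. London Math. Soc. (2) \textbf{24} (1981), 65--78.

\bibitem{HY} C. P. Hughes and M. P. Young, \emph{The twisted fourth moment of
the Riemann zeta function}, J. Reine Angew. Math. \textbf{641} (2010),
203--236.

\bibitem{In} A. E. Ingham, \emph{Mean-value theorems in the theory of the
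Riemann zeta-function}, Proc. London Math. Soc. (2) \textbf{27} (1926),
273--300.

\bibitem{KS} J. P. Keating and N. C. Snaith, \emph{Random matrix theory and
$\zeta(1/2+it)$}, Comm. Math. Phys. \textbf{214} (2000), 57--89.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality},
J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{Ra} M. Radziwi\l\l, \emph{The $4.36$-th moment of the Riemann
zeta-function}, Int. Math. Res. Not. (2012), no. 18, 4245--4259.

\bibitem{RSlower} M. Radziwi\l\l\ and K. Soundararajan, \emph{Continuous lower
bounds for moments of zeta and $L$-functions}, Mathematika \textbf{59} (2013),
119--128.

\bibitem{RStwists} M. Radziwi\l\l\ and K. Soundararajan, \emph{Moments and
distribution of central $L$-values of quadratic twists of elliptic curves},
Invent. Math. \textbf{202} (2015), 1029--1068.

\bibitem{So} K. Soundararajan, \emph{Moments of the Riemann zeta function},
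Ann. of Math. (2) \textbf{170} (2009), 981--993.

\end{thebibliography}

\end{document}
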